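# The exact condition for the existence of unstaggered solitons in lattices with an inhomogeneous defocusing nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We report a necessary and sufficient condition for a lattice with a self-defocusing (SDF) onsite nonlinearity to support unstaggered (UnST) bright solitons. The dimension and the nonlinearity profile $g_n\ge0$ are arbitrary. Previous results required $g_n$ to be large at all remote sites. We prove that the decisive quantity is the sum of $1/\max g$ over clusters of sites whose linear eigenfrequency lies below the soliton's frequency. It determines the interval filled by the solitons, which are unique, nonlinearly stable ground states. They may exist even if most sites are linear. In one dimension (1D), a finite upper end of the interval is quantized, and an explicit test decides the existence at every frequency, including the endpoint. Exact cutoffs are obtained for the exponentially modulated infinite and semi-infinite lattices, and a lattice with decaying coupling is treated too. Finally, the existence criterion is extended to continuous media of any dimension.

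## I. Introduction

An SDF nonlinearity can hold a bright soliton without a linear potential if its strength $g$ increases away from the center [1,2]. Gligorić, Maluckov, Hadžievski and Malomed [3] carried this mechanism over to the discrete nonlinear Schrödinger (DNLS) equation. Using numerical methods, a variational approximation (VA), and particular exact solutions, they found UnST solitons for $g_n=e^{\alpha|n|}$. For general profiles in $d$ dimensions, they stated that the necessary and sufficient condition is

$$\lim_{r\to\infty} r^d/g(r)=0. \tag{1}$$

Later studies of 1D [4] and 2D [5] lattices continued the solitons from the anti-continuum limit, where the normalizability amounts to $\sum_n 1/g_n<\infty$. Slower growth was associated with states of infinite norm [6].

In the mathematical literature, the sufficiency of $\int dx/g<\infty$ for the continuous equation goes back to Refs. [7,9], and its necessity in 1D was examined in Ref. [8]. It is also known that, in a bounded domain, the positive branch ends at the lowest Dirichlet eigenvalue of the region where $g=0$ [10,11]. We are not aware of a criterion valid for an arbitrary profile on an infinite lattice.

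The objective of the present work is to derive such a criterion. It shows that condition (1) is neither necessary nor sufficient, and that $\sum_n1/g_n<\infty$ is not necessary either. Between the absence of solitons and their existence at all positive frequencies there is a third regime, in which the family terminates inside the linear band, at a point fixed by the geometry of the weakly nonlinear clusters.

The criterion is a nonlinear relative of Persson's formula for the essential spectrum [12] and of Molchanov's discreteness test [13]. The comparison principle [14], the splitting of the energy [15], and the localization in cubes [16] are standard tools, which we prove in the form needed here. All results are analytical.

The presentation is arranged as follows. The models and the main theorem are formulated in Section II, and the proof is given in Section III. Explicit tests for the infinite lattice are derived in Section IV. Truncated lattices and the decaying coupling are addressed in Section V. Section VI contains the conclusion and the extension to continuous media.

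## II. The models

### A. The lattice equation

Let $\Lambda\subset\mathbb Z^d$ be an infinite set connected by nearest-neighbor bonds, $m\sim n$. We consider

$$i\frac{du_n}{dz}=(Hu)_n+g_n|u_n|^2u_n,\qquad (Hu)_n=V_nu_n-\frac12\sum_{m\sim n}C_{nm}u_m . \tag{2}$$

Here $V_n$ is real and bounded, and $0<C_{nm}=C_{mn}\le\bar C$. The coefficients $g_n\ge0$ are arbitrary, except that not all of them vanish. The standard infinite lattice has $\Lambda=\mathbb Z^d$, $V_n=d$, $C_{nm}=1$. All three models of Ref. [3] have the form of Eq. (2).

Stationary states $u_n=e^{iKz}U_n$, with frequency $\omega\equiv-K$, obey

$$(H-\omega)U+gU^3=0. \tag{3}$$

The power and energy are

$$P(u)=\|u\|^2=\sum_n|u_n|^2,\qquad E(u)=\langle u,Hu\rangle+\frac12\sum_n g_n|u_n|^4,$$

and we set $E_\omega=E-\omega P$. The energy space $X$ has the norm $\|u\|+(\sum g|u|^4)^{1/4}$.

An *UnST soliton* is a nonzero solution of Eq. (3) with $U_n\ge0$ and finite power. It is strictly positive, because a zero at one site forces zeros at the adjacent ones. It belongs to $X$, because

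$$\sum gU^4=\langle U,(\omega-H)U\rangle. \tag{4}$$

By a *solution* of Eq. (2) we mean a global one with $P(u(z))=P(u(0))$ and $E(u(z))\le E(u(0))$. One exists for every $u(0)\in X$. Indeed, let $B_N$ consist of the sites within $N$ bonds of a fixed site, and truncate the lattice to $B_N$. The truncated fields conserve $P$ and $E$. They obey the pointwise bound $|u(z)|\le e^{|z|A}|u(0)|$, where $A=V-H$ is the bounded coupling matrix. By the Arzelà–Ascoli theorem and dominated convergence, a subsequence converges in $\ell^2$, and Fatou's lemma gives the energy inequality. Uniqueness for the initial-value problem is not used below.

### B. The threshold frequency

A *cluster* is a finite connected set $F\subset\Lambda$. Let $\lambda(F)$ be the lowest eigenvalue of $H$ restricted to $F$, and let

$$G(F)=\max_{n\in F}g_n.$$

The bottom of the linear spectrum is $\omega_0=\inf_F\lambda(F)$. With the convention $1/0=\infty$, we define

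$$S_k(\omega)=\sum_{F:\ |F|\le k,\ \lambda(F)<\omega}\frac1{G(F)},\qquad \omega_*=\sup\{\omega:\ S_k(\omega)<\infty\ \text{for all }k\}. \tag{5}$$

The sums are nondecreasing in $\omega$, and $\omega_0\le\omega_*\le\infty$.

**Theorem 1.**

(a) *An UnST soliton exists for $\omega_0<\omega<\omega_*$. There is none for $\omega\le\omega_0$ or $\omega>\omega_*$, and there is at most one for each $\omega$.*

(b) *If $\omega_*>\omega_0$, the power increases continuously and strictly along the family, from $0$ to some $P_*\le\infty$. A soliton exists at $\omega=\omega_*$ if and only if $P_*<\infty$.*

(c) *Up to a constant phase, the UnST solitons are exactly the minimizers of $E$ at fixed power. They are orbitally stable in $X$ and have no growing perturbation eigenmodes.*

(d) *If $\omega_*>\omega_0$, every solution with initial power $P$ and energy $E$ satisfies*

$$\lim_{N\to\infty}\ \sup_z\sum_{n\notin B_N}|u_n(z)|^2\le\frac{E-\omega_0P}{\omega_*-\omega_0}. \tag{6}$$

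Thus any input with $E<\omega_*P$ remains at least partly self-trapped forever.

## III. The existence and stability in the general lattice

### A. The necessary condition

Let $U$ be an UnST soliton, and let $\mathcal L_-=H-\omega+gU^2$. Since $\mathcal L_-U=0$, expanding the square below verifies that

$$\langle u,\mathcal L_-u\rangle=\frac12\sum_{\rm bonds}C_{nm}U_nU_m\left|\frac{u_n}{U_n}-\frac{u_m}{U_m}\right|^2\ge0. \tag{7}$$

All the sums converge absolutely if $u\in\ell^2$ and $\sum gU^2|u|^2<\infty$, in particular for $u\in X$. Completing the square in the quartic term, we obtain

$$E_\omega(u)-E_\omega(U)=\langle u,\mathcal L_-u\rangle+\frac12\sum g\,(|u|^2-U^2)^2,\qquad E_\omega(U)=-\frac12\sum gU^4. \tag{8}$$

The right-hand side of the first identity vanishes only for $u=e^{i\theta}U$. Hence $U$ is the only minimizer of $E_\omega$ up to the phase, which proves the uniqueness. Equation (4) shows that $\omega>\omega_0$.

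Now substitute in Eq. (7) the normalized lowest eigenvector of a cluster $F$. This gives

$$\omega-\lambda(F)\le G(F)\sum_{n\in F}U_n^2 .$$

A site belongs to at most $N_k$ clusters of size $\le k$, where $N_k$ depends only on $k$ and $d$. Summing over clusters, we find

$$S_k(\omega')\le \frac{N_k\,P(U)}{\omega-\omega'}\qquad\text{for all }\omega'<\omega.$$

Therefore $\omega\le\omega_*$.

### B. The sufficient condition

The main step is a lower bound on the energy. Fix $\omega'<\omega_*$, $\delta>0$, and an integer $R\ge d\bar C/\delta$, and set $k=R^d$. For a cube $Q$ of side $R$, define

$$t_Q=\min\{G(F):\ F\subset Q,\ \lambda(F)<\omega'\},$$

with $t_Q=\infty$ if there is no such cluster. For any tiling by these cubes,

$$\sum_Q 1/t_Q\le S_k(\omega')<\infty.$$

Split a field $v$ supported in $Q$ as $v=a+b$, where $a$ lives on the sites with $g_n<t_Q$ and $b$ on the others. By the definition of $t_Q$, every connected component of the former set has $\lambda\ge\omega'$. Hence $\langle a,(H-\omega')a\rangle\ge0$. With $h=\|H-\omega'\|$, it follows that

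$$\langle v,(H-\omega')v\rangle\ge-2h\|a\|\|b\|-h\|b\|^2\ge-\delta\|v\|^2-(h+h^2/\delta)\|b\|^2 .$$

The Cauchy–Schwarz inequality gives $\sum g|v|^4\ge t_Q\|b\|^4/k$ (if $t_Q=\infty$, then $b=0$). Minimizing over $\|b\|^2$, we arrive at

$$E(v)\ge(\omega'-\delta)P(v)-\frac M{t_Q},\qquad M=\frac k2\left(h+\frac{h^2}\delta\right)^2. \tag{9}$$

Next consider the $R^d$ translates of the tiling. Each bond is cut in a fraction $1/R$ of them, and contributes at least $-\bar C(|u_n|^2+|u_m|^2)/2$ to $E$. Averaging over the translates shows that, for every $u\in X$, one of them satisfies

$$E(u)\ge\sum_QE(u|_Q)-\delta P(u). \tag{10}$$

Given $\omega<\omega_*$, choose $\omega'\in(\omega,\omega_*)$ and $\delta=(\omega'-\omega)/3$. Equations (9) and (10) yield

$$E_\omega(u)\ge\delta P(u)-MS_k(\omega'). \tag{11}$$

We also need a comparison principle.

*Let $w\ge0$ have finite support $D$. Let $W\ge0$ be positive on $D$ and on the adjacent sites. If the left-hand side of Eq. (3) is nonpositive for $w$ and nonnegative for $W$ on $D$, then $w\le W$.*

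Indeed, suppose that $t=\max_D w/W>1$. Since $\Lambda$ is infinite and connected, the maximum is attained at some site $n$ with a neighbor where $w<tW$. Then $[(H-\omega)(tW-w)]_n<0$. The assumed inequalities bound the same quantity from below by $g_n(t^3-t)W_n^3\ge0$, a contradiction.

Now let $\omega_0<\omega<\omega_*$. By Eq. (11), $E_\omega$ has a minimizer $U^{(N)}$ among fields supported in $B_N$. It may be taken nonnegative, as $E(|u|)\le E(u)$.

For large $N$ we have $\lambda(B_N)<\omega$, so the minimum is negative. Then $U^{(N)}$ is positive and solves Eq. (3) on $B_N$. The comparison principle gives $U^{(N)}\le U^{(N+1)}$, and Eq. (11) gives $P(U^{(N)})\le MS_k(\omega')/\delta$. The monotone limit is an UnST soliton. This completes the proof of (a).

### C. The soliton family

If $\omega_1<\omega_2$, the soliton $U(\omega_2)$ may serve as $W$ at frequency $\omega_1$. Comparing it with $U^{(N)}(\omega_1)$ gives $U(\omega_1)\le U(\omega_2)$. The two solitons are different, so $P$ increases strictly.

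One-sided limits of $U(\omega)$ solve Eq. (3). By (a) and monotone or dominated convergence, $P(\omega)$ is therefore continuous and tends to zero at $\omega_0$.

If $\omega_*=\infty$, the inequality $g_nU_n^2\ge\omega-V_n$, which follows from Eq. (3), gives $P_*=\infty$. If $P_*<\infty$, the limit at $\omega_*$ is a soliton. Conversely, a soliton at $\omega_*$ dominates the whole family, so that $P_*<\infty$. This proves (b).

### D. Stability and self-trapping

By Eq. (8), each UnST soliton is the only minimizer of $E$ at its power, up to the phase. Conversely, if $u$ is a minimizer at a fixed positive power, so is $|u|$. The latter solves Eq. (3) with a Lagrange multiplier $\omega$, hence it is an UnST soliton.

To prove the orbital stability, take solutions with $u^j(0)\to U$ in $X$, and put $v^j=u^j(z_j)$ with arbitrary $z_j$. Then $P(v^j)\to P(U)$, and both terms on the right-hand side of Eq. (8) tend to zero for $v^j$.

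At a site with $g_n>0$ we thus have $|v^j_n|\to U_n$. After adjusting the phases, Eq. (7) extends the convergence $v^j_n\to U_n$ to all sites, one bond at a time. Equation (8) also gives $\sum g|v^j|^4\to\sum gU^4$. Pointwise convergence together with the convergence of both norms implies $v^j\to U$ in $X$, as required.

Perturbation eigenmodes with growth rate $\gamma$ satisfy $\gamma a=\mathcal L_-b$ and $\gamma b=-\mathcal L_+a$, where $\mathcal L_+=\mathcal L_-+2gU^2\ge0$. Hence

$$\gamma^2|\langle a,b\rangle|^2=-\langle b,\mathcal L_-b\rangle\langle a,\mathcal L_+a\rangle\le0.$$

If $\langle a,b\rangle\neq0$, then $\gamma$ is imaginary. Otherwise both quadratic forms vanish, so $\mathcal L_-b=\mathcal L_+a=0$ and $\gamma=0$. This proves (c).

For (d), take $\omega'-\delta>\omega_0$ and a finite set $B$. In Eq. (10), use $E\ge\omega_0P$ for the cubes that meet $B$, and Eq. (9) for the others. If $P_{\rm out}$ is the power in the latter cubes, then

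$$(\omega'-\delta-\omega_0)P_{\rm out}\le E-\omega_0P+\delta P+MS^B.$$

Here $S^B$ is the part of $S_k(\omega')$ contributed by clusters disjoint from $B$. For large $N$, all the cubes that meet $B$ have their lattice sites in $B_N$, for every tiling. Letting $B\uparrow\Lambda$, then $\delta\to0$ and $\omega'\uparrow\omega_*$, we obtain Eq. (6). Theorem 1 is proved.

## IV. The infinite lattice

### A. The criterion in any dimension

In the standard lattice, $\omega_0=0$ and $\lambda(F)$ depends only on the shape of $F$. There are finitely many shapes of each size, so Eq. (5) becomes

$$\omega_*=\inf\Big\{\lambda(F):\ \sum_{x\in\mathbb Z^d}\frac1{G(F+x)}=\infty\Big\},\qquad \inf\emptyset=\infty. \tag{12}$$

Thus the solitons exist for all $\omega>0$ if and only if $\sum_n1/g_n<\infty$. Otherwise the one-site shape gives $\omega_*\le d$. Further, condition (1) is replaced by the following statement.

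*UnST solitons exist at some frequency if and only if, for some $L$,*

$$\sum_Q\frac1{\max_{n\in Q}g_n}<\infty, \tag{13}$$

*where the sum runs over a tiling by cubes of side $L$.*

The necessity follows from Eq. (12), because $\lambda(Q)=d\,[1-\cos(\pi/(L+1))]$ tends to zero as $L\to\infty$.

For the sufficiency, suppose that a cluster $F$ contains no entire tile. Its eigenvector $\varphi$ then vanishes at some site of each tile. Any other site of that tile is reached from there by at most $dL$ bonds. Therefore

$$\|\varphi\|^2\le dL^{d+1}\sum_{\rm bonds}(\varphi_n-\varphi_m)^2=2dL^{d+1}\lambda(F)\|\varphi\|^2.$$

So, if $\lambda(F)<1/(2dL^{d+1})$, every translate of $F$ contains a tile. Each tile lies in at most $|F|$ translates. Equation (13) then implies $\omega_*\ge1/(2dL^{d+1})$.

Three examples illustrate the criterion.

(i) The profile $g_n=(1+|n|)^d\ln(2+|n|)$ satisfies Eq. (1) but violates Eq. (13). It supports no UnST solitons.

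(ii) Let $g_n=1+n^2$ at multiples of $L+1$ in 1D, and let all other sites be linear. Stable solitons exist, with $\omega_*=1-\cos[\pi/(L+1)]$, although the fraction $L/(L+1)$ of the sites has $g_n=0$.

(iii) Let $g_n=1$ with probability $(1+|n|)^{-\beta}$, independently for different sites, and $g_n=e^{|n|}$ otherwise. The series in Eq. (12) diverges exactly when infinitely many translates of $F$ consist of sites with $g_n=1$. By the Borel–Cantelli lemmas (the second applied to disjoint translates), this happens for $\beta|F|\le d$ and fails otherwise, almost surely. Hence $\omega_*=\min\{\lambda(F):|F|\le d/\beta\}$ with probability one.

### B. The complete solution in one dimension

In 1D, clusters are intervals, with eigenvalues

$$\lambda_L=1-\cos\frac{\pi}{L+1}=1,\ \tfrac12,\ 1-\tfrac1{\sqrt2},\ \dots\qquad (L=1,2,3,\dots).$$

We set $\lambda_0=\infty$ and $G_L(n)=\max(g_{n+1},\dots,g_{n+L})$.

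**Theorem 2.** *For $\lambda_L<\omega<\lambda_{L-1}$, the UnST soliton exists if and only if $\sum_n1/G_L(n)<\infty$. For $\omega=\lambda_L$, it exists if and only if*

$$T_L\equiv\sum_n G_L(n)^{-3/4}\left[G_{L+1}(n-1)^{-1/4}+G_{L+1}(n)^{-1/4}\right]<\infty. \tag{14}$$

The first statement follows from Eq. (12), since $G_L$ is nondecreasing in $L$. In particular, $\omega_*$ can only be $0$, $\infty$, or one of the numbers $\lambda_L$.

In the proof of the second statement, $\lesssim$ denotes an inequality up to a factor depending only on $L$. For $0<\omega\le1$, Eq. (3) gives

$$g_jU_j^3\le\max(U_{j-1},U_{j+1}),\qquad U_{j\pm1}\le2(1+g_jU_j^2)U_j. \tag{15}$$

For $F=\{n+1,\dots,n+\ell\}$ with $\ell\le L$, multiply Eq. (3) by

$$\varphi_j=\frac{\sin[\pi(j-n)/(\ell+1)]}{\sin[\pi/(\ell+1)]},$$

which satisfies $1\le\varphi_j\lesssim1$, and sum over $F$. The result is

$$\sum_{j\in F}\left[(\lambda_\ell-\omega)U_j+g_jU_j^3\right]\varphi_j=\tfrac12\,(U_n+U_{n+\ell+1}). \tag{16}$$

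#### 1. The necessity of condition (14)

Take $\omega=\lambda_L$ and $\ell=L$. Let $m$ be either site adjacent to $F$, and put $a=\max_FU$, $G=G(F)$, $G'=G(F\cup\{m\})\ge G$. We claim that

$$G^{-3/4}G'^{-1/4}\lesssim a^2. \tag{17}$$

This is obvious if $Ga^2\ge1$. Otherwise, the second inequality in Eq. (15) gives $U_j\ge4^{-L}a$ throughout $F$, while Eq. (16) gives $U_m\lesssim Ga^3$. Applying Eq. (15) at the site $m$, we find

$$a\lesssim U_m+g_mU_m^3\lesssim Ga^3+G'G^3a^9 .$$

Hence either $1\lesssim Ga^2$ or $1\lesssim G'G^3a^8$, and each alternative implies Eq. (17). Summation over $F$ and $m$ yields $T_L\lesssim P<\infty$.

#### 2. The sufficiency of condition (14)

If $T_L<\infty$, then $\sum_n1/G_{L+1}(n)<\infty$, so solitons exist for $\lambda_{L+1}<\omega<\lambda_L$. By Section III C, it is enough to prove $P\lesssim T_L$ on this interval.

Call a site $x$ *dominant* if $U_y\le2^{|y-x|}U_x$ for all $y$. For any $y$, a site $x$ maximizing $2^{-|x-y|}U_x$ is dominant, and $U_y\le2^{-|x-y|}U_x$. Consequently,

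$$P\le\frac53\sum_{x\ \rm dominant}U_x^2. \tag{18}$$

Fix a dominant $x$, and put $a=U_x$. Call a site $y$ *hard* if $g_ya^2>t$, and *soft* otherwise, where $t$ is a large constant depending only on $L$. For hard sites with $|y-x|\le L+1$, Eq. (15) gives

$$U_y\lesssim(a/g_y)^{1/3}\le t^{-1/3}a, \tag{19}$$

with a constant independent of $t$. For large $t$, the site $x$ is therefore soft. Let $F$ be the maximal interval of soft sites containing $x$. There are three cases.

*Case $|F|=\ell<L$.* Equations (16) and (19) give $(\lambda_{L-1}-\lambda_L)a\lesssim t^{-1/3}a$. We fix $t$ so large that this is impossible.

*Case $|F|>L$.* Some interval of $L+1$ soft sites contains $x$. For this interval,

$$a^2\le t/G_{L+1}(n)\le t\,G_L(n)^{-3/4}G_{L+1}(n)^{-1/4}.$$

*Case $F=\{n+1,\dots,n+L\}$.* Here $g_jU_j^2\le4^Lt$ on $F$, so Eq. (15) gives $a\lesssim U_j$ on $F$. Equations (16) and (19) then imply

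$$G_L(n)\,a^3\lesssim a^{1/3}\left(g_n^{-1/3}+g_{n+L+1}^{-1/3}\right).$$

Both adjacent sites are hard, hence $g_n=G_{L+1}(n-1)$ and $g_{n+L+1}=G_{L+1}(n)$. Dividing by $G_L(n)a^{1/3}$ and raising to the power $3/4$, we bound $a^2$ by a constant times the $n$th term of $T_L$.

Thus $U_x^2$ is always bounded by a constant times a term of $T_L$ with $|n-x|\le L+1$. Equation (18) gives $P\lesssim T_L$, which proves Theorem 2.

For example, let $g_n=(1+|n|)^p$ at multiples of $L+1$, and $g_n=1$ elsewhere. There are no UnST solitons for $p\le1$. For $1<p\le4$ they fill the interval $0<\omega<\lambda_L$, with the power diverging at its end. For $p>4$ the endpoint carries a soliton too, and there is no ground state above its power.

### C. The exponential modulation

For $g_n=e^{\alpha|n|}$ in 1D, with $\alpha>0$, Theorem 1 gives a stable soliton for every $K<0$. The oscillatory instability found numerically in Ref. [3] thus does not occur in the infinite-lattice equation. The cutoff is $K=0$, rather than the VA value $\operatorname{sech}(\alpha/2)-1$.

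The true cutoff is hard to observe, because the power is exponentially small near it. With $\omega=1-\cos\kappa$,

$$P\asymp\kappa^{-3}\exp\left(-\frac{\pi\alpha}{2\kappa}\right)\qquad(\kappa\to0), \tag{20}$$

where $\asymp$ means two-sided bounds with constants depending only on $\alpha$.

To derive this, put $\mu(\omega)=\frac12\sum gU^4$. By Eq. (8), $\mu=\max_u(\omega P-E)$, whence

$$\mu(\omega')\ge\mu(\omega)+(\omega'-\omega)P(\omega). \tag{21}$$

For a lower bound on $\mu$, use multiples of $\varphi_n=\cos(\pi n/2I)$, supported on $|n|<I=\lceil\pi/2\kappa\rceil+1$. Its eigenvalue obeys $\omega-\lambda\asymp\kappa^3$, while $\sum\varphi^2=I$ and $\sum g\varphi^4\asymp\kappa^4e^{\alpha I}$. Therefore

$$\mu\ge\frac{(\omega-\lambda)^2I^2}{2\sum g\varphi^4}\asymp e^{-\alpha I}.$$

For an upper bound, take $J=\lfloor\pi/2\kappa\rfloor-1$, $b^2=\max(2,e^{\alpha/2})$, and

$$W_n=b\,e^{-\alpha J/2}\,\frac{\cos\kappa n}{\cos\kappa J}\quad(|n|\le J),\qquad W_n=b\,e^{-\alpha|n|/2}\quad(|n|\ge J).$$

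Since $\pi/2-\kappa J\ge\kappa$, we have $\cos\kappa(J-j)\le(1+j)\cos\kappa J$ for $0\le j\le J$. At $|n|<J$, $(H-\omega)W=0$. At $|n|\ge J$, $g_nW_n^2=b^2$ and $W_{n\pm1}\le b^2W_n$. The comparison principle, applied to $U^{(N)}$, therefore gives $U\le W$, and

$$\mu\le\tfrac12\sum gW^4\asymp e^{-\alpha J}.$$

Thus $\mu\asymp e^{-\pi\alpha/2\kappa}$. Now use Eq. (21) with $1/\kappa'=1/\kappa\pm s$, where the constant $s$ is large enough that the plus sign gives $\mu(\omega')\le\mu(\omega)/2$. In both cases $|\omega'-\omega|\asymp\kappa^3$, and the two bounds in Eq. (20) follow.

## V. Truncated lattices and the decaying coupling

### A. Surface solitons

The semi-infinite lattice of Ref. [3] has $\Lambda=\{0,1,2,\dots\}$, $V_n=1$, edge coupling $C_0$, and $g_0=\sigma_0$, which we take nonnegative. For $g_n=e^{\alpha n}$ at $n\ge1$, Eq. (5) gives $\omega_*=\infty$, since the one-site cluster at the edge is the only possible exception when $\sigma_0=0$. In that exceptional case $G(\{0\})=0$ and $\lambda(\{0\})=1$, so that $\omega_*=1$ instead.

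To find $\omega_0$, consider $\varphi_0=1/C_0$ and $\varphi_n=r^n$ for $n\ge1$. If $C_0>\sqrt2$, the choice $r=(C_0^2-1)^{-1/2}$ gives a positive normalizable eigenvector. If $C_0\le\sqrt2$, the choice $r=1$ gives $H\varphi\ge0$. In either case, the expansion used for Eq. (7) bounds $H$ from below. In the second case, long intervals show that the bound $0$ is attained in the limit.

Hence, for $\sigma_0>0$, stable UnST surface solitons exist exactly for

$$K<K_{\rm cutoff}=\begin{cases}0,& C_0\le\sqrt2,\\[2pt] \dfrac{C_0^2}{2\sqrt{C_0^2-1}}-1,& C_0>\sqrt2.\end{cases}$$

Their power takes every positive value, so there is no power threshold for any $C_0$.

### B. The lattice with the decaying coupling

The third model of Ref. [3] has $V_n=0$, $g_n=1$, and $C_{n,n+1}=e^{-\alpha|n|}$. Its linear spectrum is symmetric, so $\omega_0=-\|H\|$.

For $\omega<0$, each $S_k$ has finitely many terms, since the couplings vanish at infinity. For $\omega>0$, single sites give $S_1=\infty$. Thus $\omega_*=0$.

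For $\omega<0$, Eq. (3) at the maximum of $U$ gives $U_n\le1$, and then $U_n^3\le e^{\alpha}e^{-\alpha|n|}$. Hence $P_*<\infty$. Stable UnST solitons exist exactly for $0\le K<\|H\|$, and their power reaches a finite maximum at $K=0$.

## VI. Conclusion and extensions

We have determined which SDF lattices support UnST solitons, and in which interval of frequencies. The strong nonlinearity need not act at every remote site. It only has to penetrate the clusters that could otherwise hold the field, in the sense of Eq. (5). In 1D, Theorem 2 settles the problem at all frequencies. For $d\ge2$, the single value $\omega=\omega_*$ is decided by the finiteness of $P_*$, for which we have no explicit test.

The approach extends to the continuous equation of Refs. [1,2],

$$-\tfrac12\nabla^2U+g(x)U^3=\omega U,\qquad x\in\mathbb R^d, \tag{22}$$

with any locally bounded $g\ge0$ that is not zero almost everywhere. The role of $\max g$ is now played by a functional of Molchanov's type [13]. For a cube $Q$ of side $L$ and a measurable $F\subset Q$, define

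$$\operatorname{cap}F=L^{2-d}\inf_{\psi\ge1\text{ a.e. on }F}\int_Q\left(|\nabla\psi|^2+L^{-2}\psi^2\right),\qquad \mathcal G(Q)=\inf_{\operatorname{cap}F\le1/16}\int_{Q\setminus F}g,$$

where $\psi\in H^1(Q)$. In 1D, every set of positive measure has $\operatorname{cap}F\ge\tanh1$, so that $\mathcal G(Q)=\int_Qg$.

**Theorem 3.** *Equation (22) has a positive, locally bounded solution of finite power for some $\omega$ if and only if $\sum_Q1/\mathcal G(Q)<\infty$ for a tiling by cubes of some side $L$. In that case, such a solution exists for all $0<\omega<1/(288L^2)$.*

*Necessity.* Multiply Eq. (22) by $U$ times the square of an expanding cutoff and integrate. This gives $\int gU^4\le\omega\int U^2<\infty$, so $\omega>0$. The continuous form of Eq. (7) implies, for bounded $\varphi\in H^1_0(Q)$,

$$\omega\int\varphi^2-\frac12\int|\nabla\varphi|^2\le\int gU^2\varphi^2\le\Big(\int_QgU^4\Big)^{1/2}\Big(\int g\varphi^4\Big)^{1/2}. \tag{23}$$

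Given $F$ with $\operatorname{cap}F\le1/16$, choose $0\le\psi\le1$ equal to $1$ on $F$, with $\int_Q(|\nabla\psi|^2+L^{-2}\psi^2)\le L^{d-2}/8$. Choose a cutoff $0\le\chi\le1$ supported in $Q$, with $\int\chi^2\ge L^d/2$ and $|\nabla\chi|=O(1/L)$. Then $\varphi=\chi(1-\psi)$ satisfies

$$\int\varphi^2\ge L^d/8,\qquad \int|\nabla\varphi|^2=O(L^{d-2}),\qquad \int g\varphi^4\le\int_{Q\setminus F}g,$$

with constants depending only on $d$. For large $L$, Eq. (23) therefore yields

$$(\omega L^d/16)^2\le\mathcal G(Q)\int_QgU^4.$$

Summation over the cubes gives $\sum_Q1/\mathcal G(Q)<\infty$.

*Sufficiency.* Let $u\ge0$ have mean value $a$ on $Q$, and put $\varepsilon=1/144$. Suppose first that $\int_Q|\nabla u|^2<\varepsilon L^{-2}\int_Qu^2$. The Poincaré inequality,

$$\int_Q(u-a)^2\le(L/\pi)^2\int_Q|\nabla u|^2,$$

gives $\int_Qu^2\le2a^2L^d$. The test function $\psi=2(a-u)/a$ then shows that

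$$\operatorname{cap}\{u\le a/2\}\le8(1+\pi^{-2})\varepsilon<1/16.$$

Hence

$$\int_Qgu^4\ge(a/2)^4\,\mathcal G(Q)\ge\frac{\mathcal G(Q)}{64L^{2d}}\Big(\int_Qu^2\Big)^2.$$

With $\omega'=\varepsilon/(2L^2)$, this implies

$$\frac12\int_Q\left(|\nabla u|^2+gu^4\right)\ge\omega'\int_Qu^2-\frac{32\,\omega'^2L^{2d}}{\mathcal G(Q)}.$$

In the opposite case, the same inequality holds by the gradient term alone. Summing over $Q$ gives the analog of Eq. (11) for every $\omega<\omega'$.

For $0<\omega<\omega'$, the energy $E_\omega$ therefore has nonnegative Dirichlet minimizers on expanding balls. They are nonzero for large radii, and $\int(|\nabla u|^2+u^2+gu^4)$ is uniformly bounded for them. The identity

$$E_\omega(\max(u,v))+E_\omega(\min(u,v))=E_\omega(u)+E_\omega(v)$$

allows us to choose an increasing sequence of minimizers. Its limit is a nonzero solution of Eq. (22) with finite power. It is locally bounded because $-\nabla^2U\le2\omega U$, and positive by the strong maximum principle. This proves Theorem 3.

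It remains open whether criteria of this kind hold for sign-changing modes and vortices, for which identity (7) is unavailable.
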